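# L-functions of quadratic and cubic orders over global fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Mizuno computed the L-function of a genus character of a quadratic order over 𝔽_q[T], for q odd. We give a closed formula for every character of every quadratic or cubic order, over every global field and in every characteristic. In degree four, point counts of genus one curves enter the local factors. For orders of any degree we determine when the local factors satisfy the Riemann hypothesis, provided the residue field has at least 16 elements. We also extend the Kim–Mizuno class number formulas to characteristic two, with arbitrary wild ramification at infinity.

## 1. Introduction

### Known results

The L-function of a genus character of a quadratic order is a product of two quadratic L-functions and explicit local factors. Over ℤ this was proved in part by Chinta and Offen [CO], and in full by Kaneko and Mizuno [KaM] and Ibukiyama [I]. Kim and Mizuno [KiM, Theorem 1.3] proved it over 𝔽_q[T] for odd q. They deduced continued fraction formulas for products of class numbers [KiM, Theorem 1.4], extending work of Hayes and Richter. Chen and Yu [CY] obtained class number relations of this kind in characteristic two.

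Other class characters of quadratic ℤ-orders are studied in [N, SW]. For the zeta function of a quadratic ℤ-order, the Riemann hypothesis for the local factors goes back to Kaneko [Ka].

For orders of higher degree, rationality and functional equations are classical [G, BR, St, Z]. Recently Lee [Le] and Deng and Espinosa [DE] treated Gorenstein cubic ℤ-orders explicitly. Their series are untwisted and count overorders or all ideals, so they differ from the series considered here.

### Setting

Let k be a global field. Let A be its ring of elements integral outside a nonempty finite set of places containing the archimedean ones. Let K/k be a finite extension, and let 𝒪 be an A-order in K with normalization 𝒪̃.

A *character of 𝒪* is a unitary Hecke character χ of K that is trivial on $\mathcal O_{\mathfrak p}^\times$ for every prime 𝔭 of A. This includes all characters of the wide and narrow class groups. Such a χ is a function on invertible ideals, and we put
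$$L(s,\mathcal O,\chi)=\sum_{\mathfrak a\subset\mathcal O\ \text{invertible}}\chi(\mathfrak a)\,[\mathcal O:\mathfrak a]^{-s}\qquad(\operatorname{Re}s>1).$$

Locally, let E be a finite product of nonarchimedean local fields, with normalized absolute value |·|. An *order* is a compact open subring R of E, and $\tilde R$ denotes the maximal order. Let χ be a unitary character of $E^\times$. Write $L_E(s,\chi)$ for the product of its standard Euler factors. If $\chi(R^\times)=1$, put
$$Z_R(s,\chi)=\sum_{x\in (R\cap E^\times)/R^\times}\chi(x)|x|^s,\qquad P_R=Z_R/L_E .$$
Otherwise put $Z_R=0$.

Invertible ideals are the locally principal ones, so
$$L(s,\mathcal O,\chi)=L(s,\chi)\prod_{\mathfrak m}P_{\mathcal O_{\mathfrak m}}.\tag{1}$$
Here L(s,χ) is Hecke's Euler product over the primes of 𝒪̃. The product runs over the finitely many maximal ideals of 𝒪 whose completion $\mathcal O_{\mathfrak m}$ is not a maximal order. The problem is to compute $P_R$.

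Let (R,𝔪) be a non-maximal local order, let ℓ denote length over R, and let 𝔣(χ) be the conductor of χ. Put
$$q=|R/\mathfrak m|,\quad t=q^{-s},\quad e=\ell(\tilde R/\mathfrak m\tilde R),\quad \delta=\ell(\tilde R/R),\quad f(\chi)=\ell(\tilde R/\mathfrak f(\chi)).$$
The integer e ≥ 2 is the multiplicity of R. If $R=\mathcal O_{\mathfrak m}$ lies over 𝔭, then $q^e\le|\tilde R/\mathfrak p\tilde R|\le q^{[K:k]}$, so e ≤ [K:k].

The *blow-up* of R is the order $B=\bigcup_j(\mathfrak m^j:\mathfrak m^j)$. There is $\varpi\in E^\times$ with 𝔪B = ϖB, and we fix one.

If R is Gorenstein and $\chi(R^\times)=1$, put
$$\gamma_R(s,\chi)=\bar w\,(\sqrt q\,t)^{2\delta-f(\chi)}\,\frac{L_E(s,\chi)}{L_E(1-s,\bar\chi)}.\tag{2}$$
Here w is Tate's root number of χ, a normalized Gauss sum. It is taken with respect to an additive character for which R is self-dual. If χ is unramified, then $\bar w$ is the value of χ on a generator of the conductor $(R:\tilde R)$.

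### Results

**Theorem 1 (multiplicity two).** Suppose e = 2 and $\chi(R^\times)=1$. Write $L_E(s,\chi)^{-1}=(1-\alpha t)(1-\beta t)$, allowing α or β to be zero. Put ω = χ(ϖ) and Y = qωt². Then m = δ − f(χ)/2 is a nonnegative integer, and
$$P_R=\frac{(1-\alpha t)(1-\beta t)-(q\omega)^{-1}Y^m(q\omega t-\alpha)(q\omega t-\beta)}{1-Y}.$$
This polynomial has degree 2m. Its zeros are simple and lie on $|t|=q^{-1/2}$.

**Corollary 2 (genus characters over any global field).** Let K/k be separable quadratic. Let ψ₁, ψ₂ be Hecke characters of k of order at most two whose product is the character of K/k. Let 𝔡₁, 𝔡₂ ⊂ A be their conductors.

Then $\chi=\psi_1\circ N_{K/k}$ is a character of 𝒪 if and only if disc 𝒪 = 𝔡₁𝔡₂𝔣₀² for an ideal 𝔣₀ of A. In that case
$$L(s,\mathcal O,\chi)=L(s,\psi_1)L(s,\psi_2)\prod_{\mathfrak p\mid\mathfrak f_0}P_{\mathfrak p}.$$
Here $P_{\mathfrak p}$ is the polynomial of Theorem 1 with q = |A/𝔭|, ω = 1, α = ψ₁(𝔭), β = ψ₂(𝔭) and $m=v_{\mathfrak p}(\mathfrak f_0)$.

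In the notation of [KiM], take $\psi_1(P)=J_{D_1}(P)$. Quadratic reciprocity gives $\psi_2(P)=(-1)^{\kappa_\Delta\deg P}J_{D_2}(P)$. We recover their product formula, including its shift of the variable.

The main result treats e = 3. Put R₀ = R. As long as $R_i$ is local of multiplicity three, let $R_{i+1}$ be its blow-up. The process stops at an order $S=R_r$. We prove in §3 that:

- there is c with 0 ≤ c ≤ r such that, for i < r, the ring $R_i$ is Gorenstein exactly when i ≥ c;
- S has at most one non-maximal local factor D, and D has multiplicity two.

Define
$$a=\#\{0\le i<r:\ \chi(R_i^\times)=1\},\qquad b=\#\{c\le i<r:\ \chi\big(R_i^\times(1+\varpi R_{i+1})\big)=1\}.$$
For any order S containing R, put
$$u(S)=(1-q^{-1})^{-1}\prod_{\mathfrak n\subset S\ \text{maximal}}\big(1-|S/\mathfrak n|^{-1}\big).$$

**Theorem 3 (multiplicity three).** Suppose e = 3 and $\chi(R^\times)=1$. Put X = q²χ(ϖ)t³. Then
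$$Z_R(s,\chi)=\frac{1-X^a}{1-X}+X^c\,\gamma_{R_c}(s,\chi)\,\frac{1-(q/X)^b}{1-q/X}+u(S)\,X^r\,Z_S(s,\chi).$$
The middle term is omitted if b = 0. If $\chi(S^\times)\ne1$, then $Z_S=0$. Otherwise $Z_S=L_E\,P_D$, where $P_D$ is given by Theorem 1 and is 1 if S is maximal.

By (1), Theorems 1 and 3 compute L(s,𝒪,χ) for **every character of every order of degree at most three**. There is no Gorenstein, tameness or characteristic hypothesis.

Say that R *satisfies RH* if, for every unitary χ trivial on $R^\times$, all zeros of $P_R$ lie on Re s = 1/2.

**Theorem 4 (any degree).** If q ≥ 16, then R satisfies RH if and only if e = 2. If q ≥ 3 and e ≥ 16, then R does not satisfy RH.

Some condition on q is necessary: §6 gives a ring with q = 2 and e = 3 that satisfies RH. We do not determine the best threshold.

For the last result let A = 𝔽_q[T], where q is any prime power. In Corollary 2, assume that ∞ splits in K and that the common component of ψ₁ and ψ₂ at ∞ is nontrivial. Let ν be the conductor exponent of this component. For odd q we have ν ≤ 1, whereas for even q it is unbounded.

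Let $h_i$ be the class number of the integral closure of A in the quadratic field of $\psi_i$. If that field is $\mathbb F_{q^2}(T)$, put $h_i=1/(q+1)$ instead. Write
$$\deg\operatorname{disc}\mathcal O=2n,\qquad [\mathcal O:\mathfrak a]=q^{\deg\mathfrak a},\qquad [\mu]=\frac{q^\mu-1}{q-1}.$$
An ideal of 𝒪 is *primitive* if it is divisible by no nonconstant element of A.

**Theorem 5 (class numbers in every characteristic).** Put $H=h_1h_2\prod_{\mathfrak p\mid\mathfrak f_0}P_{\mathfrak p}|_{s=0}$. With sums over primitive invertible ideals,
$$H=\sum_{\deg\mathfrak a<n+\nu-1}\chi(\mathfrak a)\,[\,n+\nu-1-\deg\mathfrak a\,]\qquad(\nu\ge1),$$
$$H=\frac1{(q+1)^2}\sum_{\deg\mathfrak a<n}\chi(\mathfrak a)\Big(4q\,[n-\deg\mathfrak a]-(q-1)\big(1-(-1)^{n-\deg\mathfrak a}\big)\Big)\qquad(\nu=0).$$

For ν ≤ 1 these are sums over partial quotients of continued fractions (§7). For odd q they give the formulas of [KiM, Theorem 1.4].

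The principal new results are Theorems 3 and 4. Theorem 1, Corollary 2 and Theorem 5 remove restrictions from the results cited above. We claim no novelty for quadratic ℤ-orders, or for the method of §2.

## 2. Zeta integrals

We follow Tate [T], as applied to orders in [G, BR]. For a compact open set M ⊂ E, put
$$I(M;s,\chi)=\int_M\chi(x)|x|^{s-1}\,dx .$$
Decomposing R into $R^\times$-orbits gives $Z_R=I(R;s,\chi)/\operatorname{vol}(R^\times)$. This holds for every χ.

Choose an additive character of E that is nontrivial on each factor, and use the self-dual measure. Let $M^\perp$ be the annihilator of a compact open subgroup M. The Fourier transform of $1_M$ is $\operatorname{vol}(M)1_{M^\perp}$, and $\operatorname{vol}(M)\operatorname{vol}(M^\perp)=1$.

Tate's local theory says that $I(M;s,\chi)/L_E(s,\chi)$ is a Laurent polynomial in t. It is a polynomial if $M\subset\tilde R$. Tate's functional equation reads
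$$\frac{I(M;s,\chi)}{L_E(s,\chi)}=\bar w\,(\sqrt q\,t)^{\lambda-f(\chi)}\operatorname{vol}(M)\,\frac{I(M^\perp;1-s,\bar\chi)}{L_E(1-s,\bar\chi)},\tag{3}$$
where |w| = 1 and $q^\lambda=\operatorname{vol}(\tilde R)/\operatorname{vol}(\tilde R^\perp)$.

**Lemma 6.** Let $\chi(R^\times)=1$, and put $\mathfrak c_R=(R:\tilde R)$.

1. $P_R$ is a polynomial in t with constant term 1 and degree at most $\ell(\tilde R/\mathfrak c_R)-f(\chi)$.
2. If R is Gorenstein, then $Z_R(s,\chi)=\gamma_R(s,\chi)Z_R(1-s,\bar\chi)$, and $\deg P_R=2\delta-f(\chi)$.

*Proof.* The Laurent polynomial $P_R$ is also a power series with constant term 1, so it is a polynomial. Choose the additive character so that $\tilde R^\perp=\mathfrak c_R$. Then $R^\perp\subset\mathfrak c_R^\perp=\tilde R$. For M = R, the last quotient in (3) is therefore a polynomial in 1/t. This gives the degree bound.

For any choice of additive character, $R^\perp$ is a canonical fractional ideal of R. If R is Gorenstein it is principal, so we may arrange $R^\perp=R$. Then vol R = 1 and λ = 2δ. Equation (3) becomes
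$$I(M;s,\chi)=\gamma_R(s,\chi)\operatorname{vol}(M)\,I(M^\perp;1-s,\bar\chi).\tag{4}$$
Taking M = R gives the functional equation. The degree follows because the polynomial attached to $\bar\chi$ has constant term 1. ∎

Globally, let 𝒪 be Gorenstein. Let Λ(s,χ) be Hecke's completed L-function, and let 𝔣(χ) ⊂ 𝒪̃ be the conductor. Put
$$\Lambda(s,\mathcal O,\chi)=\left(\frac{[\tilde{\mathcal O}:\mathcal O]^2}{[\tilde{\mathcal O}:\mathfrak f(\chi)]}\right)^{s/2}\Lambda(s,\chi)\prod_{\mathfrak m}P_{\mathcal O_{\mathfrak m}}.$$
Lemma 6 gives $\Lambda(s,\mathcal O,\chi)=W\Lambda(1-s,\mathcal O,\bar\chi)$ with |W| = 1. For quadratic orders in function fields, Theorem 1 and Weil's theorem place all zeros of this function on Re s = 1/2.

## 3. Blowing up: proofs of Theorems 1 and 3

We use two standard facts about one-dimensional Cohen–Macaulay rings [Li, M].

**(B1)** The blow-up B is an order strictly containing R. Moreover 𝔪B = ϖB, with $|\varpi|=q^{-e}$.

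**(B2)** One has $\ell(\mathfrak m^j/\mathfrak m^{j+1})\le e$, with equality if and only if $\mathfrak m^j=\varpi^jB$. Equality holds for j ≥ e − 1.

Let the local factors of B have multiplicities $e_j'$ and residue degrees $d_j'$ over R/𝔪. Since ϖ lies in the radical of B,
$$\sum_j d_j'e_j'\le\ell(\tilde R/\varpi\tilde R)=e.$$
A factor of multiplicity one is maximal, by Nakayama's lemma. So if e ≤ 3, then B has at most one non-maximal factor, and that factor has residue field 𝔽_q.

If that factor has multiplicity e, then B is local, and the same ϖ serves for B. Indeed, let B′ and ϖ′ be the blow-up data of B. Then ϖ/ϖ′ lies in B′ and has absolute value 1, so it is a unit.

We also record a change of variables. Since $\operatorname{vol}(B^\times)/\operatorname{vol}(R^\times)=[B:R]\,u(B)$, we have
$$\frac{I(\varpi B;s,\chi)}{\operatorname{vol}(R^\times)}=[B:R]\,\chi(\varpi)\,t^e\,u(B)\,Z_B.\tag{5}$$

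**Lemma 7.** Let $\chi(R^\times)=1$, and suppose $\ell(\mathfrak m/\mathfrak m^2)=e$. Then $[B:R]=q^{e-1}$ and
$$Z_R=1+q^{e-1}\chi(\varpi)t^e\,u(B)Z_B .$$
If e ≥ 3, then R is not Gorenstein.

*Proof.* By (B2), 𝔪 = ϖB, which gives the index. The formula follows from $R=R^\times\sqcup\varpi B$ and (5). Finally B ⊂ (R:𝔪), whereas a Gorenstein ring has ℓ((R:𝔪)/R) = 1. ∎

In the remaining case 𝔪 is not a multiple of an order, so this recursion is unavailable. A Fourier transform restores it.

**Lemma 8.** Let $\chi(R^\times)=1$, and suppose e = 3 and $\ell(\mathfrak m/\mathfrak m^2)=2$. Then R and B are Gorenstein. Put $U=R^\times(1+\varpi B)$ and X = q²χ(ϖ)t³. Then
$$Z_R=1+\mathbf 1_{\chi(U)=1}\,\gamma_R+X\,u(B)Z_B .$$
If B is local of multiplicity three and $\chi(B^\times)=1$, then $\gamma_B=qX^{-2}\gamma_R$.

*Proof.* By Cohen's structure theorem R is a hypersurface, hence Gorenstein. Arrange $R^\perp=R$. Then vol R = 1, and $M^\perp=(R:M)$ for every fractional ideal M.

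By (B2), 𝔪² = ϖ²B. This ideal has colength 3 in R and colength 6 in B, so [B:R] = q³. Now $B^\perp=(R:B)$ contains ϖ²B, and both have volume q⁻³. Hence $B^\perp=\varpi^2B$. It follows that B is Gorenstein and that
$$(\varpi B)^\perp=\varpi B,\qquad\operatorname{vol}(\varpi B)=1.$$

The ideal R ∩ ϖB contains 𝔪 but not 1, so it equals 𝔪. Taking annihilators gives
$$\mathfrak m^\perp=R+\varpi B=U\sqcup\varpi B.$$
Since $\mathfrak m^\perp$ has volume q, the compact group U has volume q − 1. Apply (4), first to 𝔪 and then to ϖB:
$$\begin{aligned}I(\mathfrak m;s,\chi)&=q^{-1}\gamma_R\,\big(I(U;1-s,\bar\chi)+I(\varpi B;1-s,\bar\chi)\big)\\&=(1-q^{-1})\,\mathbf 1_{\chi(U)=1}\,\gamma_R+q^{-1}I(\varpi B;s,\chi).\end{aligned}$$
Add the integral over $R^\times$, divide by $\operatorname{vol}(R^\times)=1-q^{-1}$, and use (5). This proves the formula.

Finally, (4) for M = ϖB reads
$$\chi(\varpi)q^{-3s}Z_B(s,\chi)=\gamma_R\,\bar\chi(\varpi)\,q^{3s-3}Z_B(1-s,\bar\chi).$$
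If $\chi(B^\times)=1$, then $Z_B\ne0$. Comparing with Lemma 6 for B gives $\gamma_R=q^3\chi(\varpi)^2t^6\gamma_B=X^2\gamma_B/q$. ∎

**Proof of Theorem 3.** The chain $R_i$ increases strictly inside $\tilde R$, so it stops. The discussion after (B2) gives the assertion about S. It also shows that the rings $R_i$ with i < r share the same q and ϖ. In particular $u(R_i)=1$ for i < r.

Each of these rings has embedding dimension 2 or 3. By Lemmas 7 and 8, it is Gorenstein exactly when the embedding dimension is 2, and then its blow-up is Gorenstein too. This proves the existence of c.

Put $U_i=R_i^\times(1+\varpi R_{i+1})$, so that $R_i^\times\subset U_i\subset R_{i+1}^\times$. Thus χ is trivial on $R_i^\times$, for i < r, exactly when i < a. It is trivial on $U_i$, for c ≤ i < r, exactly when i < c + b. The two lemmas give
$$Z_{R_i}=\mathbf 1_{i<a}+\mathbf 1_{c\le i<c+b}\,\gamma_{R_i}+X\,u(R_{i+1})Z_{R_{i+1}}\qquad(0\le i<r).$$
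For i ≥ a this holds because every term vanishes. Iterating,
$$Z_R=\sum_{i<a}X^i+\sum_{j<b}X^{c+j}\gamma_{R_{c+j}}+u(S)X^rZ_S.$$
By Lemma 8, $X^{c+j}\gamma_{R_{c+j}}=X^c\gamma_{R_c}(q/X)^j$ for j < b. Summing the two geometric series gives the formula. The description of $Z_S$ follows from multiplicativity over the local factors of S. ∎

**Proof of Theorem 1.** By (B2), Lemma 7 applies whenever e = 2. Successive blow-ups give a chain $R=R_0\subset\dots\subset R_\delta=\tilde R$, with each step of index q.

Put η = 1 if E has two factors. If E is a field, put η = −1 when its residue field is $\mathbb F_{q^2}$ and η = 0 when it is 𝔽_q. Then $u(\tilde R)=1-\eta/q$, and Lemma 7 gives
$$Z_R=\sum_{i<\delta}\mathbf 1_{\chi(R_i^\times)=1}\,Y^i+(1-\eta/q)\,Y^\delta Z_{\tilde R}.\tag{6}$$
For now, let m be the largest i ≤ δ with $\chi(R_i^\times)=1$.

*Suppose χ is unramified.* Then m = δ and $Z_{\tilde R}=L_E$. The Euler factor is as follows:

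- if η = 1, then |α| = |β| = 1 and αβ = ω;
- if η = −1, then β = −α and α² = ω;
- if η = 0, then β = 0 and α² = ω.

In each case αβ = ηω and (α+β)/√ω is real. Equation (6) yields
$$(1-Y)P_R=(1-\alpha t)(1-\beta t)-Y^m\Big(Y-(\alpha+\beta)t+\frac{\alpha\beta}{q\omega}\Big).\tag{7}$$
This is the asserted formula.

*Suppose χ is ramified.* If E has two factors, then R surjects onto each of their valuation rings, by Nakayama's lemma. Since $\chi(R^\times)=1$, both components of χ are then ramified. So α = β = 0 in every case. Now (6) gives $P_R=1+Y+\dots+Y^m$, which is again (7).

Thus $\deg P_R=2m$. The ring R has embedding dimension two, so it is Gorenstein. Lemma 6 then gives 2m = 2δ − f(χ).

To locate the zeros, put $z=\sqrt{q\omega}\,t$ and Q(z) = (1−αt)(1−βt). The polynomial Q has real coefficients and no zero in |z| ≤ 1. Equation (7) says
$$(1-z^2)P_R=Q(z)-z^{2m+2}Q(1/z).$$
The function $z^{2m+2}Q(1/z)/Q(z)$ is a Blaschke product of degree 2m + 2. It therefore takes the value 1 at exactly 2m + 2 distinct points, all on |z| = 1. Two of these are ±1, and the rest are the zeros of $P_R$. ∎

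## 4. Proof of Corollary 2

The representation induced from χ is ψ₁ ⊕ ψ₂. Hence L(s,χ) = L(s,ψ₁)L(s,ψ₂), prime by prime, and
$$\mathfrak d_1\mathfrak d_2=\operatorname{disc}(\tilde{\mathcal O})\,N_{K/k}\mathfrak f(\chi).$$

Fix a prime 𝔭 with uniformizer π. The $A_{\mathfrak p}$-orders in $K_{\mathfrak p}$ are $O_j=A_{\mathfrak p}+\pi^j\tilde{\mathcal O}_{\mathfrak p}$ for j ≥ 0. The discriminant of $O_j$ is $\pi^{2j}\operatorname{disc}(\tilde{\mathcal O}_{\mathfrak p})$. For j ≥ 1, the order $O_j$ is local with maximal ideal $\pi O_{j-1}$. It has e = 2, δ = j and ϖ = π, so ω = ψ₁(π)² = 1.

Since χ is trivial on $A_{\mathfrak p}^\times$, there is a least j₀ with $\chi(O_{j_0}^\times)=1$. We claim that $v_{\mathfrak p}(N_{K/k}\mathfrak f(\chi))=2j_0$. This is clear if j₀ = 0. Otherwise it follows from the proof of Theorem 1 applied to $O_{j_0}$, for which m = 0.

Consequently, if $\mathcal O_{\mathfrak p}=O_j$, then
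$$v_{\mathfrak p}(\operatorname{disc}\mathcal O)-v_{\mathfrak p}(\mathfrak d_1\mathfrak d_2)=2(j-j_0).$$
The character χ is trivial on $O_j^\times$ exactly when j ≥ j₀, and then m = j − j₀. Now apply (1) and Theorem 1. ∎

## 5. Proof of Theorem 4

Theorem 1 settles e = 2. Suppose that e ≥ 3, that q ≥ 3, and that R satisfies RH. We show that
$$(q-2)^2(q-1)^{e-4}\le\frac{2e}{3}\big(e-1+\sigma+q^{-e/2}\big)^2,\qquad \sigma=\sqrt{\frac{q(q+1)}{(q-1)^3}}.\tag{8}$$
The idea is to average over the characters trivial on $B^\times$. On average $P_R$ then has degree bounded in terms of e, however large δ is, while its first coefficients are large.

Write $E=\prod E_i$. Let $v_i$ be the valuation of $E_i$, let $\mathfrak P_i$ be its prime ideal, and let $q^{d_i}$ be the size of its residue field. Put $e_i=v_i(\varpi)=\min v_i(\mathfrak m)$ and $\deg x=\sum d_iv_i(x)$. Then $|x|=q^{-\deg x}$ and $\sum d_ie_i=e$.

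Let χ range over the compact dual group of $E^\times/B^\times$, with Haar probability measure. Let ‖·‖ be the L² norm. Write $Z_R=\sum c_n(\chi)t^n$, and note that $c_n=0$ for 0 < n < e. We bound
$$V=\sum_{n=e}^{2e-1}q^{-n}\|c_n\|^2$$
from both sides. We use twice that a finite R-module not killed by $\mathfrak m^j$ has at least $q^{j+1}$ elements.

**Step 1: the lower bound.** For j ≥ 1, the quotient of 𝔪 by $\{x\in\mathfrak m:v_i(x)>je_i\}$ is not killed by $\mathfrak m^{j-1}$. So a uniformly random x ∈ 𝔪 satisfies $v_i(x)>je_i$ with probability at most $q^{-j}$.

It follows that the nonnegative variable deg x − e has mean at most e/(q−1). By Markov's inequality, deg x < 2e with probability at least (q−2)/(q−1).

Let J run over the principal B-ideals yB ⊂ ϖB with deg y < 2e, and put |J| = |y|. Let ρ(J) be the number of principal ideals xR ⊂ 𝔪 with xB = J. Then
$$\sum_J\rho(J)|J|=\frac{\operatorname{vol}\{x\in\mathfrak m:\deg x<2e\}}{\operatorname{vol}(R^\times)}\ge\frac{q-2}{(q-1)^2}.$$
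Since B has at most e maximal ideals,
$$\sum_J|J|\le\frac{\operatorname{vol}(\varpi B)}{\operatorname{vol}(B^\times)}\le q^{-e}(1-q^{-1})^{-e}=(q-1)^{-e}.$$
Parseval's identity gives $V=\sum_J\rho(J)^2|J|$. By Cauchy–Schwarz,
$$V\ge(q-2)^2(q-1)^{e-4}.$$

**Step 2: the degree of $P_R$.** Write $(B:\tilde R)=\prod\mathfrak P_i^{\kappa_i}$ and $\mathfrak f(\chi)=\prod\mathfrak P_i^{f_i}$. Then $f_i\le\kappa_i$. By (B2), $\varpi^{e-1}B\subset R$, so $\varpi^{e-1}(B:\tilde R)\subset\mathfrak c_R$. Lemma 6 gives
$$N(\chi):=\deg P_R\le e(e-1)+\sum_id_i(\kappa_i-f_i).$$

Fix i and j ≥ 0, and put $h=\kappa_i-je_i-1$. The event $\kappa_i-f_i>je_i$ is empty if h < 0. Otherwise it says that χ is trivial on
$$G=(1+\mathfrak P_i^h)\cap\tilde R^\times,$$
where $\mathfrak P_i^h$ is placed in the i-th factor. The event has probability $[G:G\cap B^\times]^{-1}$.

Comparing additive volumes in $E_i$ gives
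$$[G:G\cap B^\times]\ge(1-q^{-1})\,\big|\mathfrak P_i^h/(\mathfrak P_i^h\cap B)\big|.$$
The factor 1 − q⁻¹ is needed only when h = 0. The module on the right is not killed by $\mathfrak m^j$, because $\mathfrak m^j\mathfrak P_i^h=\mathfrak P_i^{\kappa_i-1}\not\subset B$. So the event has probability at most $q^{-j}/(q-1)$. Therefore
$$\|\kappa_i-f_i\|^2\le e_i^2\sum_{j\ge0}\frac{(2j+1)q^{-j}}{q-1}=e_i^2\sigma^2 .$$
By the triangle inequality, ‖N‖ ≤ e(e − 1 + σ).

**Step 3: the upper bound.** For e ≤ n < 2e, the number $c_n$ is also the coefficient of $t^n$ in $\log Z_R=\log P_R+\log L_E$. By RH, the inverse roots of $P_R$ have modulus √q. Also $\sum d_i\le e$. Hence
$$n|c_n(\chi)|\le N(\chi)q^{n/2}+e.$$
With Step 2, this gives $q^{-n/2}\|c_n\|\le(e/n)(e-1+\sigma+q^{-e/2})$. For e ≥ 3,
$$\sum_{n=e}^{2e-1}n^{-2}\le\frac1{e-1/2}-\frac1{2e-1/2}\le\frac2{3e}.$$
So V is at most the right side of (8). This proves (8).

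**Step 4: conclusion.** The left side of (8) increases with q, and the right side decreases. It therefore suffices to contradict (8) for q = 16, e ≥ 3 and for q = 3, e ≥ 16.

At (q,e) = (16,3), the left side exceeds 13 and the right side is below 11. Each increase of e by one multiplies the left side by 15 and the right side by at most 3.

At (q,e) = (3,16), the left side is 4096 and the right side is below 2900. Each increase of e by one doubles the left side and multiplies the right side by at most (17/16)(16/15)² < 2. ∎

## 6. Two examples

**A triple point satisfying RH.** Let θ generate 𝔽₈ over 𝔽₂, and let R = 𝔽₂[[π]][πθ]. Then e = 3, r = 1, c = 0 and ϖ = π. Also S = 𝔽₈[[π]] and u(S) = 7/4.

For unramified χ put y = χ(π)t³. Theorem 3 gives
$$P_R=(1-y)+(8y^2-y)+7y=1+5y+8y^2.$$
Both roots have $|y|=8^{-1/2}$. For ramified χ, Theorem 3 gives $P_R=1$ or $P_R=1+\bar w(\sqrt2\,t)^{6-f(\chi)}$. So R satisfies RH.

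**Degree four.** Let q be odd, and let $g=\prod_{i=1}^4(x-\theta_i)$ with distinct $\theta_i\in\mathbb F_q$. In E = 𝔽_q((π))⁴, put θ = (θ₁,…,θ₄) and R = 𝔽_q[[π]][πθ]. Let χ = ψ∘N, where ψ is a ramified quadratic character of 𝔽_q((π)).

Since $R^\times\subset\mathbb F_q^\times(1+\pi\tilde R)$, we have $\chi(R^\times)=1$. The ring R is Gorenstein, with e = 4, δ = 6, f(χ) = 4 and $L_E=1$. We claim that
$$P_R=1+q^2\big(\#C(\mathbb F_q)-q-1\big)t^4\pm q^4t^8,$$
where C is the smooth projective genus one curve y² = g(x).

Lemma 6 gives degree 8 and leading coefficient ±q⁴. It also gives c₅ = c₆ = c₇ = 0, since c₁ = c₂ = c₃ = 0.

To compute c₄, consider an element congruent to π(x − zθ) modulo 𝔪², with x, z ∈ 𝔽_q. It has degree 4 exactly when $F(x,z)=\prod(x-z\theta_i)\ne0$, and χ then takes the value ψ(F(x,z)) on it. Therefore
$$c_4=q^4\,\frac{\operatorname{vol}(\mathfrak m^2)}{\operatorname{vol}(R^\times)}\sum_{F(x,z)\ne0}\psi(F(x,z))=q^2\Big(1+\sum_{g(x)\ne0}\psi(g(x))\Big).$$
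This proves the claim.

The algebra E, the character χ, the blow-up $B=\tilde R$, the element ϖ = π and the index [B:R] do not depend on g. The coefficient c₄ does. For q = 7, the roots {0,1,2,3} give c₄ = 0, while {0,1,2,4} give c₄ = 4q². So an extension of Theorem 3 to quartic orders must involve point counts of genus one curves, even for genus characters.

## 7. Proof of Theorem 5

In this section q is the size of the constant field and $t=q^{-s}$. Put 𝓛(t) = L(s,𝒪,χ). Let $p(t)=\sum p_jt^j$ be the part of this sum coming from primitive ideals.

Each invertible ideal is uniquely a monic polynomial times a primitive one, and χ is trivial on ideals generated by polynomials. Hence
$$\mathcal L(t)=p(t)/(1-qt^2).$$
The class number formula gives $L(0,\psi_i)=h_i$. So 𝓛(1) = H, by Corollary 2.

Say that a rational function Φ has *weight d* if $\Phi(t)=(qt^2)^d\Phi(1/(qt))$. The L-function of $\psi_i$, including its Euler factor at ∞, has weight $(\deg\mathfrak d_i+\nu-2)/2$. This follows from the functional equation for zeta functions of curves. By Lemma 6 and Theorem 1, $P_{\mathfrak p}$ has weight $v_{\mathfrak p}(\mathfrak f_0)\deg\mathfrak p$. These weights add up to d = n + ν − 2.

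**The case ν ≥ 1.** There is no Euler factor at ∞, and $\mathcal L=\sum C_jt^j$ is a polynomial of weight d. Thus $C_{2d-j}=q^{d-j}C_j$, and
$$H=C_d+\sum_{j<d}(1+q^{d-j})C_j.$$
Substitute $C_j=\sum_iq^ip_{j-2i}$. The coefficient of $p_{d-l}$ becomes
$$\sum_{0\le 2i<l}(q^i+q^{l-i})+\mathbf 1_{l\text{ even}}\,q^{l/2}=[l+1].$$
This is the first formula.

**The case ν = 0.** Here $\psi_i(\infty)=-1$, so Φ(t) = 𝓛(−t)/(1−t)² has weight n − 2. At most one $\psi_i$ belongs to the constant field extension, so (1−t)(1−qt)Φ is a polynomial. Therefore
$$G(t)=(1-qt)^2p(-t)=(1-t)^2(1-qt)^2(1-qt^2)\Phi(t)$$
is a polynomial with G(1) = 0. Writing $F^*(t)=(qt^2)^{n+1}F(1/(qt))$, we have $G^*=-G$.

Put $\varphi(t)=\sum_{j<n}p_j(-t)^j$ and $G_0=(1-qt)^2\varphi$. Since $\deg G_0\le n+1$, the polynomial $G_0^*$ is divisible by $t^{n+1}$. So $G-G_0+G_0^*$ is divisible by $t^n$, and it changes sign under ∗. This forces
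$$G-G_0+G_0^*=\kappa\,t^n(1-qt^2)$$
for a constant κ.

Since $G(1)=G_0^*(1)=0$, setting t = 1 gives κ = (q−1)φ(1). Now set t = −1, and use G(−1) = (q+1)²(1−q)H. We obtain
$$(q+1)^2(q-1)H=\sum_{j<n}p_j\Big(4q^{n-j+1}-(q+1)^2+(-1)^{n-j}(q-1)^2\Big).$$
Since (q+1)² = 4q + (q−1)², this is the second formula. ∎

**Continued fractions.** Embed K in $k_\infty$ and write 𝒪 = A[ϑ], so that $|\vartheta-\bar\vartheta|=q^n$. Call W ∈ K *reduced* if $|\bar W|<1<|W|$ and A + AW is an invertible 𝒪-ideal.

A primitive invertible ideal has the form 𝔞 = xA + (y+ϑ)A, with x monic and deg x = deg 𝔞. There is a unique y in its class modulo x with $|y+\bar\vartheta|<|x|$. If deg 𝔞 < n, then W = (y+ϑ)/x is reduced and
$$\deg\lfloor W\rfloor=n-\deg\mathfrak a .$$
Conversely, if W is reduced, then ϑ = xW − y with x, y ∈ A, and $|x|=q^n/|W|<q^n$.

So the primitive invertible ideals of degree less than n correspond bijectively to the reduced elements modulo $\mathbb F_q^\times$. The map W ↦ 1/(W − ⌊W⌋) permutes these classes, and its cycles are the quasi-periods of the continued fractions. For ν ≤ 1, Theorem 5 is therefore a signed sum over partial quotients M, with $[n-\deg\mathfrak a]=(|M|-1)/(q-1)$.

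**A wild example.** Over 𝔽₂ take the fields y² + y = T and y² + y = T + 1/T. Their class numbers are 1 and 4, and ν = 2. The field K is y² + y = 1/T, and its maximal order has n = 1. The ideals of degree at most 1 are 𝒪 and the prime above T, and χ equals 1 on both. Theorem 5 reads 1·4 = [2] + [1].

## References

- [BR] C. J. Bushnell, I. Reiner, *Functional equations for L-functions of arithmetic orders*, J. Reine Angew. Math. 329 (1981).
- [CO] G. Chinta, O. Offen, *Orthogonal period of a GL₃(ℤ) Eisenstein series*, in Representation Theory, Complex Analysis, and Integral Geometry, Birkhäuser, 2012.
- [CY] Y.-M. J. Chen, J. Yu, *On class number relations in characteristic two*, Math. Z. 259 (2008).
- [DE] T. Deng, M. Espinosa, *Yun's zeta function and the overorder zeta function for Gorenstein cubic orders*, arXiv:2608.22431.
- [G] V. M. Galkin, *Zeta functions of some one-dimensional rings*, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).
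- [I] T. Ibukiyama, *Genus character L-functions of quadratic orders in an adelic way and maximal orders of matrix algebras*, arXiv:2303.14983.
- [Ka] M. Kaneko, *A generalization of the Chowla–Selberg formula and the zeta functions of quadratic orders*, Proc. Japan Acad. Ser. A 66 (1990).
- [KaM] M. Kaneko, Y. Mizuno, *Genus character L-functions of quadratic orders and class numbers*, J. London Math. Soc. 102 (2020).
- [KiM] J. Kim, Y. Mizuno, *Genus character L-functions of orders in quadratic function fields*, arXiv:2610.20214.
- [Le] Y. Lee, *Beyond Endoscopy for GL₃(ℚ): Functional equation for the L-function of a cubic order*, arXiv:2607.03083.
- [Li] J. Lipman, *Stable ideals and Arf rings*, Amer. J. Math. 93 (1971).
- [M] E. Matlis, *One-Dimensional Cohen–Macaulay Rings*, Lecture Notes in Math. 327, Springer, 1973.
- [N] J. Nakagawa, *On the relations among the class numbers of binary cubic forms*, Invent. Math. 134 (1998).
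- [St] K.-O. Stöhr, *Local and global zeta-functions of singular algebraic curves*, J. Number Theory 71 (1998).
- [SW] Z.-H. Sun, K. S. Williams, *On the number of representations of n by ax² + bxy + cy²*, Acta Arith. 122 (2006).
- [T] J. Tate, *Fourier analysis in number fields and Hecke's zeta-functions*, in Algebraic Number Theory (Cassels and Fröhlich, eds.), 1967.
- [Z] W. A. Zúñiga-Galindo, *Zeta functions and Cartier divisors on singular curves over finite fields*, Manuscripta Math. 94 (1997).
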